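\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\vp{\varepsilon}
\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\cV{{\mathcal V}}

\begin{document}
\title[Zippin's theorem for Banach lattices]{Reflexive Banach lattices embed
into reflexive lattices with a Schauder basis of positive vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a lattice version of Zippin's embedding theorem: every separable
reflexive Banach lattice is lattice isometric to a sublattice of a reflexive
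Banach lattice with a Schauder basis of positive vectors. Every separable
superreflexive Banach lattice embeds in the same way into a superreflexive one,
with an arbitrarily small loss in the exponents of convexity and concavity.
Furthermore, every order continuous Banach lattice with separable dual embeds
into an order continuous Banach lattice with a shrinking basis of positive
vectors. No approximation property is assumed.
\end{abstract}

\section{Introduction}

Given a separable Banach lattice $X$, we would like to expand its elements in a
Schauder basis of positive vectors. For $L_p(\R)$ this is now known to be
possible. A positive basis of $L_p(\R)$ is never unconditional \cite{PS}, but
conditional ones were constructed by Johnson and Schechtman for $p=1$ \cite{JS},
by Freeman, Powell and Taylor for $p=2$ \cite{FPT}, and by Freeman, Liehr and
Taylor for all $1\le p<\infty$ \cite{FLT}.

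A general lattice need not have a basis of any kind, since there is a uniformly
convex Banach lattice without the approximation property \cite{Sz}. The natural
substitute is a basis of a larger lattice. It is shown in
\cite[Proposition 5.3]{FPT} that every separable Banach lattice is a sublattice
of a Banach lattice with a positive basis. The larger lattice there is the
universal lattice $C(\Delta,L_1)$ of \cite{LLOT}. It contains every separable
Banach space, so it keeps none of the geometry of $X$.

For Banach spaces, the corresponding difficulty was overcome by Zippin
\cite{Z2}. Answering questions of Pe\l czy\'nski and of Lindenstrauss and
Tzafriri, he proved that every space with separable dual embeds into a space with
a shrinking basis, and that every separable reflexive space embeds into a
reflexive space with a basis. Other proofs and refinements are given in
\cite{GMS,Ku,OS,Sch}. These results are linear. When $X$ is a lattice, they do
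not provide a lattice structure on the larger space which extends that of $X$.

Our main result is that Zippin's theorem for reflexive spaces holds in the
category of Banach lattices, with a positive basis. That is, every separable
reflexive Banach lattice is lattice isometric to a sublattice of a reflexive
Banach lattice with a positive basis. The same proof gives the lattice version of
his theorem on separable duals when $X$ is order continuous (Theorem
\ref{T:reflexive}). We also prove that superreflexivity can be preserved. If $X$
is $p$-convex and $q$-concave and $1<p_0<p\le q<q_0<\infty$, then the larger
lattice can be taken $p_0$-convex and $q_0$-concave (Theorem \ref{T:super}). By
duality, we obtain corresponding results for quotients and for bases with
positive biorthogonal functionals.

The obstacle is that conditional expectations need not be uniformly bounded on a
lattice of functions. We show that they are well behaved on bounded functionals
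if the depth of the expectation is chosen at random, and we make this random
choice a part of the measure space. We then cut each functional into bounded
pieces and put the pieces on different copies of the measure space. This produces
a lattice with a basis, and a separate argument makes the basis positive. We do
not decide whether every Banach lattice with a basis has a positive basis
\cite[Problem 5.4]{FPT}. This and other questions are discussed in Section
\ref{S:open}.

\section{A positive Schauder basis for $Y\oplus\ell_r$}\label{S:positive}

All spaces are real, and $r'$ denotes the exponent conjugate to $r$. A Schauder
basis of a Banach lattice is {\em positive} if all of its vectors are positive. A
basis is {\em shrinking} if its biorthogonal functionals have dense span in the
dual. Suppose that $(Q_k)$ are finite rank projections with $Q_kQ_l=0$ for
$k\ne l$, that their partial sums are uniformly bounded, and that their ranges
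have dense span. The ranges are then said to form a {\em finite dimensional
decomposition}. If they have bases with uniformly bounded basis constants, then
these bases, listed one after another, form a basis of the whole space. Its
biorthogonal functionals have the same span as the ranges of the $Q_k^*$.

Our goal in this section is to reduce the construction of a positive basis to the
construction of any basis. The following lemma is a variant of the conditional
systems in \cite[Lemmas 2.1 and 3.2]{FPT}. The use of Hilbert's matrix for this
purpose is taken from \cite{FLT}.

\begin{lem}\label{L:finite}
Let $1<r<\infty$ and $\eta>0$. There exist $m\in\N$, a basis $(b_t)_{t=1}^m$ of
$\ell_r^m$, a vector $w\in\ell_r^m$, and functionals $w^*,z^*\in\ell_{r'}^m$ such
that
\begin{enumerate}
\item $(b_t)$ is positive and has basis constant at most $1+\pi/\sin(\pi/r)$,
\item $w\ge0$, $\|w\|=\|w^*\|=w^*(w)=1$, and $\|z^*\|\le\eta$,
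\item $0\le w^*(b_t)\le z^*(b_t)$ for all $t$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $n$ so that $\Lambda=\sum_{l=1}^n 1/l\ge2/\eta$. Let $m=4n$ and let
$(u_t)$ be the unit vector basis of $\ell_r^m$. Define an operator $N$ by
$$Nu_{2i-1}=\sum_{l=1}^n\frac1l\,u_{2(i+l-1)}\qquad(1\le i\le n)$$
and $Nu_t=0$ for all other $t$. We set $b_t=(I+N)u_t$, which is positive.

Let $D_t$ be the projection onto the first $t$ coordinates. As $N$ vanishes on
the even coordinates and takes its values in their span, $N^2=ND_tN=0$. As $N$ is
lower triangular, $D_tN=D_tND_t$. Thus the $t$-th partial sum projection of the
basis $(b_t)$ is
$$(I+N)D_t(I-N)=D_t+(I-D_t)ND_t.$$
Let $c=\lceil t/2\rceil$. A nonzero entry of $(I-D_t)ND_t$ lies in a column
$2i-1$ with $i\le c$ and in a row $2h$ with $h\ge c$, and it equals
$((h-c)+(c-i)+1)^{-1}$. By Hilbert's inequality \cite[Chapter IX]{HLP}, the
matrix $((\alpha+\beta+1)^{-1})_{\alpha,\beta\ge0}$ has norm $\pi/\sin(\pi/r)$ on
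$\ell_r$. This proves (1). Now let
$$w=n^{-1/r}\sum_{i=1}^nu_{2i-1},\qquad w^*=n^{-1/r'}\sum_{i=1}^nu_{2i-1}^*,
\qquad z^*=\Lambda^{-1}n^{-1/r'}\sum_{i=1}^{2n}u_{2i}^*.$$
Then $\|z^*\|\le2/\Lambda$, and (2) follows. For $i\le n$ we have
$w^*(b_{2i-1})=z^*(b_{2i-1})=n^{-1/r'}$. For all other $t$ we have
$w^*(b_t)=0\le z^*(b_t)$. This proves (3).
\end{proof}

We use the lemma to trade the direction $w$ for an arbitrary vector $y$. Condition
(3) says that the negative parts created by this trade can be covered using the
small functional $z^*$. The discarded vector $w$ is traded back in at a later
step. Restoring positivity by an operator close to the identity is an idea from
\cite{FLT}.

\begin{thm}\label{T:positive}
Let $Y$ be a Banach lattice with a Schauder basis and let $1<r<\infty$. Then
$Y\oplus_r\ell_r$ has a positive Schauder basis. It is shrinking if the given
basis of $Y$ is shrinking.
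\end{thm}

\begin{proof}
Let $(e_k)$ be a normalized basis of $Y$ with basis constant at most $K$, where
$K\ge2$. Apply Lemma \ref{L:finite} with $\eta=2^{-k}/(16K)$ to obtain a space
$V_k=\ell_r^{m_k}$ and $b_{k,t}$, $w_k$, $w_k^*$, $z_k^*$. We identify $\ell_r$
with the $\ell_r$-sum of the $V_k$. Put $y_{2k-1}=e_k$ and $y_{2k}=w_k$, and let
$$F_k=\R y_k\oplus\ker w_k^*,$$
where the kernel is taken in $V_k$. Note that $y_k$ is disjoint from $V_k$.

The spaces $F_k$ form a finite dimensional decomposition of $Y\oplus_r\ell_r$.
Indeed, they have dense span. The natural projection onto $F_1+\dots+F_n$ acts on
$Y$ as a basis projection and on each $V_k$ as $0$, $I$, or
$v\mapsto v-w_k^*(v)w_k$, so its norm is at most $K$. Let $Q_k$ be the projection
onto $F_k$. Define $U_k:V_k\to F_k$ by
$$U_kv=v+w_k^*(v)(y_k-w_k).$$
This operator is the identity on $\ker w_k^*$ and sends $w_k$ to $y_k$. We have
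$\|U_k\|\le3$, and $\|U_k^{-1}\|\le2$ by disjointness. Hence the vectors
$U_kb_{k,t}$, in lexicographic order, form a basis of $Y\oplus_r\ell_r$. It is
shrinking if $(e_k)$ is. Finally, define
$$Ax=x+\sum_{k=1}^\infty z_k^*(U_k^{-1}Q_kx)\,(|y_k|+w_k).$$
We have $\|A-I\|\le\sum_k8K\|z_k^*\|\le1/2$, so $A$ is an automorphism and
$(AU_kb_{k,t})$ is a basis. By Lemma \ref{L:finite}(3),
\[
AU_kb_{k,t}=b_{k,t}+w_k^*(b_{k,t})(y_k-w_k)+z_k^*(b_{k,t})(|y_k|+w_k)
\ge b_{k,t}\ge0.\qedhere
\]
\end{proof}

\section{Conditional expectations of random depth}\label{S:random}

A {\em function lattice} on a $\sigma$-finite measure space is a Banach lattice
which is an ideal in the space of measurable functions. The dual of an order
continuous function lattice is again a function lattice, under the pairing
$\int fg$. Every separable order continuous Banach lattice $X$ is lattice
isometric to a function lattice on a probability space $(\Omega,\mu)$ with
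$L_\infty\subseteq X\subseteq L_1$ \cite[Theorem 1.b.14]{LT}. In this
representation $L_\infty\subseteq X^*$, and $L_1(\mu)$ is separable. We fix
finite algebras $\cF_1\subseteq\cF_2\subseteq\cdots$ which generate the
measurable sets up to null sets, and we write $E_d$ for the conditional
expectation onto $\cF_d$.

If $Z\supseteq L_\infty$ is an order continuous function lattice on $\Omega$,
then $\|1_A\|_Z\to0$ as $\mu(A)\to0$. We will use two consequences of this. The
unit ball $B_{Z^*}$ is uniformly integrable, and uniformly bounded functions
which tend to $0$ in $L_1$ also tend to $0$ in $Z$.

The operators $E_d$ need not be uniformly bounded on $Z$. The next lemma is our
replacement for this. Averaging is a classical way to reduce the norms of
approximating operators (see for example \cite{JSz}), and the last step of the
proof is the usual energy increment argument.

\begin{lem}\label{L:average}
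Let $Z\supseteq L_\infty$ be an order continuous function lattice on $\Omega$.
Let $H,\vp>0$ and $n\in\N$. There exist integers $n<d_1<\dots<d_M$ such that
$$\frac1M\sum_{i=1}^M\|E_{d_i}h\|_Z\le\|h\|_Z+\vp
\qquad\textrm{whenever }0\le h\le H.$$
\end{lem}

\begin{proof}
Let $\delta=\vp/4$. By uniform integrability, there is $L>0$ such that
$\int(f-L)^+\le\delta/H$ for all positive $f\in B_{Z^*}$. Let
$\cN=\{f\in B_{Z^*}:0\le f\le L\}$. Then
$$\|\varphi\|_Z\le\sup_{f\in\cN}\int f\varphi+\delta
\qquad\textrm{whenever }0\le\varphi\le H.$$
Fix $d$. The $\cF_d$-measurable functions with $0\le\varphi\le H$ form a compact
set. Hence there is a finite set $\cN_d\subseteq\cN$ such that
$\|\varphi\|_Z\le\max_{f\in\cN_d}\int f\varphi+2\delta$ for all such $\varphi$.
Choose $d^+>d$ so that $\|E_{d^+}f-f\|_1\le\delta/H$ for all $f\in\cN_d$.

Let $0\le h\le H$. For a suitable $f\in\cN_d$ we have that
\begin{align*}
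\|E_dh\|_Z&\le\int fE_dh+2\delta\\
&\le\int(E_{d^+}f)\,h+L\|E_{d^+}h-E_dh\|_2+2\delta\\
&\le\|h\|_Z+L\|E_{d^+}h-E_dh\|_2+3\delta.
\end{align*}
Choose $M$ with $LH/\sqrt M\le\delta$, and set $d_1=n+1$ and $d_{i+1}=d_i^+$.
Martingale differences are orthogonal, so
$\sum_{i=1}^M\|E_{d_{i+1}}h-E_{d_i}h\|_2^2\le H^2$. By the Cauchy--Schwarz
inequality, the average of these $M$ norms is at most $H/\sqrt M$. Averaging the
displayed estimate over $d=d_1,\dots,d_M$ proves the lemma.
\end{proof}

An average of conditional expectations is not a projection. We recover
projections by adding the index $i$ to the measure space as a new variable. Let
$Z$ be as in Lemma \ref{L:average} and let $(H_k)$ be positive numbers. By
applying the lemma repeatedly, we obtain integers
$$d(1,1)<\dots<d(1,M_1)<d(2,1)<\dots<d(2,M_2)<\cdots$$
such that the operators $A_k=M_k^{-1}\sum_{i=1}^{M_k}E_{d(k,i)}$ satisfy
\begin{equation}\label{E:Ak}
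\|A_kh\|_Z\le\|h\|_Z+1/k\qquad\textrm{whenever }0\le h\le H_k.
\end{equation}
Let $T=\prod_k\{1,\dots,M_k\}$, and let $\nu$ be the product of the uniform
probability measures. Let $\cG_k$ be the finite algebra on $\Omega\times T$
generated by the sets
$$A\times\{\tau\in T:\tau_1=i_1,\dots,\tau_k=i_k\},\qquad A\in\cF_{d(k,i_k)}.$$
These algebras increase, and they generate the product $\sigma$-algebra up to
null sets.

Let $S=\Omega\times T\times\N$, with counting measure on $\N$. We call
$\Omega\times T\times\{j\}$ the $j$-th {\em level} of $S$. For a function $F$
which is integrable on each level, define $P_kF$ to be the conditional
expectation of $F$ onto $\cG_k$ on the levels $j\le k$, and to be $0$ on the
levels $j>k$. We also put $P_0=0$ and $P_\infty=I$. These operators are positive,
they commute with restriction to levels, and
$$P_kP_l=P_{\min(k,l)},\qquad\int_S(P_kF)\,\Phi=\int_SF\,(P_k\Phi)
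\quad\textrm{for }F,\Phi\ge0.$$
A sequence $G=(G_j)$ of bounded functions on $\Omega$ will be regarded as the
function $G(\omega,\tau,j)=G_j(\omega)$ on $S$. For such a function,
\begin{equation}\label{E:Pk}
(P_kG)(\omega,\tau,j)=(E_{d(k,\tau_k)}G_j)(\omega)\qquad(j\le k<\infty).
\end{equation}
Our embedding will always be the lattice homomorphism $J$ given by
$(Jx)(\omega,\tau,j)=x(\omega)$. For $x,\Phi\ge0$ we have
$\int_S(Jx)\Phi=\int_\Omega x\,J^*\Phi$, where
$$(J^*\Phi)(\omega)=\sum_{j=1}^\infty\int_T\Phi(\omega,\tau,j)\,d\nu(\tau).$$

We say that a function lattice $Y$ on $S$ is {\em admissible} if
\begin{enumerate}
\item[(a)] $Y$ is order continuous,
\item[(b)] the functions in $Y$ are integrable on each level, and $Y$ contains
every bounded function supported on finitely many levels,
\item[(c)] every $P_k$ is a contraction on $Y$.
\end{enumerate}
In this case $P_kF\to F$ for all $F\in Y$. Indeed, by (a) the bounded functions
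supported on finitely many levels are dense, and for them this follows from (a)
and the martingale convergence theorem.

\begin{prop}\label{P:reduction}
Let $X$ be lattice isomorphic to a sublattice of an admissible lattice $Y$, and
let $1<r<\infty$. Then $Y$ has a basis, $Y\oplus_r\ell_r$ has a positive basis,
and $X$ is lattice isometric to a sublattice of $Y\oplus_r\ell_r$ under an
equivalent lattice norm. The bases are shrinking if $P_k^*\Phi\to\Phi$ in norm
for all $\Phi\in Y^*$.
\end{prop}

\begin{proof}
Fix $k\ge0$. Let $B_1,\dots,B_m$ be the sets $A\times\{j\}$, where $A$ is an atom
of $\cG_k$ and $j\le k$, together with the whole of level $k+1$. Multiplication
by $1_{B_i}$ commutes with $P_k$ and $P_{k+1}$. Let
$D_{k,i}=1_{B_i}(P_{k+1}-P_k)Y$. The partial sum projections for these spaces, in
lexicographic order, have the form $1_BP_{k+1}+1_{S\setminus B}P_k$. They have
norm at most $2$, so the nonzero $D_{k,i}$ form a finite dimensional
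decomposition of $Y$.

The space $1_{B_i}P_{k+1}Y$ is spanned by disjoint indicator functions, and
$D_{k,i}$ is either this space or a hyperplane in it. As in \cite{Z1}, we use
that any two distinct hyperplanes of a finite dimensional space are
$9$-isomorphic. To see this, let $D$ be their intersection, and choose in each of
them a unit vector $v$ at distance $1$ from $D$. Then
$\|x+tv\|\le\|x\|+|t|\le3\|x+tv\|$ for $x\in D$, so both are $3$-isomorphic to
$D\oplus_1\R$. Comparing with a coordinate hyperplane shows that $D_{k,i}$ has a
basis with constant at most $9$. Thus $Y$ has a basis, which is shrinking under
the stated condition. Theorem \ref{T:positive} now gives the positive basis.

For the isometry, regard $X$ as a sublattice of $Y\oplus_r\ell_r$, with
$c\|x\|\le\|x\|_X\le C\|x\|$ for $x\in X$. The formula
$$\|y\|'=\inf\big\{\|x\|_X+C\|(|y|-x)^+\|:x\in X,\ x\ge0\big\}$$
defines a lattice norm with $c\|y\|\le\|y\|'\le C\|y\|$. If $y\in X$, then
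$(|y|-x)^+\in X$, so each term in the infimum is at least $\|y\|_X$. Taking
$x=|y|$ shows that $\|y\|'=\|y\|_X$.
\end{proof}

\section{An embedding theorem for superreflexive lattices}\label{S:super}

A Banach lattice is {\em $p$-convex}, respectively {\em $q$-concave}, if there is
a constant $C$ such that all finite sequences satisfy
$$\Big\|\Big(\sum|x_i|^p\Big)^{1/p}\Big\|\le C\Big(\sum\|x_i\|^p\Big)^{1/p},
\quad\textrm{respectively}\quad
\Big(\sum\|x_i\|^q\Big)^{1/q}\le C\Big\|\Big(\sum|x_i|^q\Big)^{1/q}\Big\|.$$
We use the following facts from \cite[Sections 1.a, 1.d and 1.f]{LT}. A lattice is
superreflexive if and only if it is $p$-convex and $q$-concave for some
$1<p\le q<\infty$. It then has an equivalent lattice norm for which both
constants are $1$. A lattice which is $q$-concave for some $q<\infty$ is order
continuous, and its dual is $q'$-convex with the same constant. The dual of a
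$p$-convex lattice is $p'$-concave.

The {\em $p$-convexification} of a function lattice $Y$ is the space
$Y^{(p)}=\{F:|F|^p\in Y\}$ with the norm $\||F|^p\|_Y^{1/p}$. Passing to
$Y^{(p)}$ multiplies the exponents of convexity and concavity by $p$. Conversely,
a lattice which is $p$-convex with constant $1$ is the $p$-convexification of a
Banach lattice.

Before giving the construction, we explain its main point. Lemma \ref{L:average}
applies only to bounded functions. We therefore replace each positive $g\in X^*$
by a sequence of bounded functions, one on each level, whose sum is comparable to
$g$. These sequences will norm the larger lattice. Norming a larger space by
decomposed functionals is also the approach of Schlumprecht \cite{Sch}, who
decomposes them along a Markushevich basis. We decompose them according to their
size. To preserve concavity, we arrange that a fixed power of each piece is a
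concave function of $g^{q'}$. Jensen's inequality then controls convex
combinations and conditional expectations at the same time.

\begin{lem}\label{L:concave}
Let $1<q<q_0<\infty$. Let $X$ be a separable Banach lattice which is $q$-concave
with constant $1$ and has order continuous dual. Then $J$ is an isomorphic
embedding of $X$ into a $q_0$-concave admissible lattice.
\end{lem}

\begin{proof}
Represent $X$ on $(\Omega,\mu)$ as in Section \ref{S:random}. Let $u=q'$ and
$r=q_0'$, so that $a=u/r>1$. As $X^*$ is $u$-convex with constant $1$, the space
$$Z=\{h:|h|^{1/u}\in X^*\},\qquad\|h\|_Z=\big\||h|^{1/u}\big\|_{X^*}^u,$$
is a function lattice. It is order continuous and contains $L_\infty$. We
construct $S$ and $(P_k)$ from this $Z$, with $H_k=2^{ku}$.

For $j\in\N$ and $t\ge0$, let
$$\theta_j(t)=2^{jr}\min(1,2^{-ju}t).$$
This function is concave and non-decreasing, and it is constant for $t\ge H_j$.
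For a number $g\ge0$ we have $\theta_j(g^u)^{1/r}=\min(2^j,\,g^a2^{j(1-a)})$. The
terms with $2^j\le g$ add up to at most $2g$, and one of them exceeds $g/2$ when
$g\ge2$. The other terms form a geometric series with ratio $2^{1-a}$ and first
term at most $g$. Thus, with $C=2+(1-2^{1-a})^{-1}$,
\begin{equation}\label{E:sum}
\frac g2-1\le\sum_{j=1}^\infty\theta_j(g^u)^{1/r}\le Cg.
\end{equation}

For a positive $h\in B_Z$, let $\Theta(h)=(\theta_j\circ h)_{j=1}^\infty$,
regarded as a function on $S$. Let $\cC$ be the convex hull of
$$\{P_k\Theta(h):h\in B_Z,\ h\ge0,\ 1\le k\le\infty\}.$$
We define $Y$ to be the space of measurable functions on $S$ for which
$$\|F\|_Y=\sup_{\Phi\in\cC}\int_S|F|\,\Phi^{1/r}<\infty.$$
On level $j$, every $\Phi\in\cC$ satisfies $\Phi^{1/r}\le2^j$. If $h\in B_Z$ is a
positive constant, then $\Theta(h)$ is a positive constant on each level. Hence
$\|\cdot\|_Y$ is equivalent to the $L_1$ norm on each level. By Fatou's lemma,
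$Y$ is complete, so it is a function lattice satisfying (b).

We next prove that $Y$ is $q_0$-concave. Let $F_i\in Y$ and $\Phi_i\in\cC$ for
$1\le i\le n$, and let $c_i\ge0$ with $\sum c_i^r=1$. By H\"older's inequality and
the convexity of $\cC$,
\begin{align*}
\sum_ic_i\int_S|F_i|\,\Phi_i^{1/r}
&\le\int_S\Big(\sum_i|F_i|^{q_0}\Big)^{1/q_0}\Big(\sum_ic_i^r\Phi_i\Big)^{1/r}\\
&\le\Big\|\Big(\sum_i|F_i|^{q_0}\Big)^{1/q_0}\Big\|_Y.
\end{align*}
Taking the supremum over $(\Phi_i)$ and $(c_i)$ gives $q_0$-concavity, and hence
(a). For (c), note that $P_k\cC\subseteq\cC$. By Jensen's inequality,
$$\int_S|P_kF|\,\Phi^{1/r}\le\int_S|F|\,P_k(\Phi^{1/r})
\le\int_S|F|\,(P_k\Phi)^{1/r}\le\|F\|_Y\qquad(\Phi\in\cC).$$
Thus $Y$ is admissible.

We now show that $J$ is bounded. Let $\Phi=\sum_i\lambda_iP_{k_i}\Theta(h_i)$ be a
convex combination as in the definition of $\cC$. Put
$$\psi_i(\cdot,\tau)=E_{d(k_i,\tau_{k_i})}\min(h_i,H_{k_i})
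\quad\textrm{if }k_i<\infty,\qquad\psi_i(\cdot,\tau)=h_i
\quad\textrm{if }k_i=\infty,$$
and let $\psi=\sum_i\lambda_i\psi_i$. For $j\le k<\infty$ we have
$\theta_j(t)=\theta_j(\min(t,H_k))$. Hence \eqref{E:Pk} and Jensen's inequality
give $P_{k_i}\Theta(h_i)\le\theta_j\circ\psi_i$ on level $j$. This inequality is
trivial if $j>k_i$ or $k_i=\infty$. By the concavity of $\theta_j$,
$$\Phi(\omega,\tau,j)\le\theta_j(\psi(\omega,\tau))\qquad\textrm{for all }j.$$
It follows from \eqref{E:sum} and Jensen's inequality that
$$J^*(\Phi^{1/r})\le C\int_T\psi^{1/u}\,d\nu\le C\Big(\int_T\psi\,d\nu\Big)^{1/u}.$$
Each function $\int_T\psi_i\,d\nu$ is either $h_i$ or $A_{k_i}\min(h_i,H_{k_i})$.
By \eqref{E:Ak}, it has norm at most $2$ in $Z$. Therefore
$\|J^*(\Phi^{1/r})\|_{X^*}\le2C$, which gives $\|Jx\|_Y\le2C\|x\|_X$.

For the lower estimate, let $g\in B_{X^*}$ be positive. Then $g^u\in B_Z$, and
\eqref{E:sum} gives
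$$\|Jx\|_Y\ge\int_S|Jx|\,\Theta(g^u)^{1/r}\ge\frac12\int_\Omega|x|g-\|x\|_1.$$
Thus $\|x\|_X\le2\|Jx\|_Y+2\|x\|_1$. Restricting $Jx$ to the first level shows
that $\|x\|_1$ is at most a constant multiple of $\|Jx\|_Y$. Hence $J$ is bounded
below.
\end{proof}

\begin{thm}\label{T:super}
Let $1<p_0<p\le q<q_0<\infty$. Every separable $p$-convex and $q$-concave Banach
lattice is lattice isometric to a sublattice of a $p_0$-convex and $q_0$-concave
Banach lattice with a positive Schauder basis. In particular, every separable
superreflexive Banach lattice is lattice isometric to a sublattice of a
superreflexive Banach lattice with a positive Schauder basis.
\end{thm}

\begin{proof}
Let $X$ be the given lattice. By Proposition \ref{P:reduction}, applied with
$r=p$, it suffices to embed $X$ lattice isomorphically into a $p_0$-convex and
$q_0$-concave admissible lattice. We may therefore assume that the convexity and
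concavity constants of $X$ are $1$. Then $X=X_1^{(p_0)}$, where $X_1$ is
separable and is $(p/p_0)$-convex and $(q/p_0)$-concave with constants $1$. As
$p/p_0>1$, the dual of $X_1$ is order continuous. By Lemma \ref{L:concave}, $J$
embeds $X_1$ into a $(q_0/p_0)$-concave admissible lattice $Y_1$.

Let $Y=Y_1^{(p_0)}$. This lattice is $p_0$-convex and $q_0$-concave, and it
satisfies (a) and (b). It satisfies (c) because $|P_kF|^{p_0}\le P_k(|F|^{p_0})$.
As $|Jx|^{p_0}=J(|x|^{p_0})$, the map $J$ is an isomorphic embedding of $X$ into
$Y$.
\end{proof}

\section{An embedding theorem for reflexive lattices}\label{S:reflexive}

Throughout this section, $X$ is an order continuous Banach lattice with separable
dual. This includes every separable reflexive Banach lattice. The dual $X^*$ is
order continuous, since it is separable and order complete
\cite[Proposition 1.a.7]{LT}. We represent $X$ on $(\Omega,\mu)$ and construct
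$S$ and $(P_k)$ from $Z=X^*$, with $H_k=k$.

We no longer have an exponent to work with, so we proceed in two steps. We first
embed $X$ into an admissible lattice $Y_0$ which is isomorphic to $L_1$ on each
level. We then pass to a smaller lattice by the interpolation method of Davis,
Figiel, Johnson and Pe\l czy\'nski \cite{DFJP}, which is also how Zippin's
reflexive theorem is deduced from his theorem on separable duals. In that
deduction the larger space already has a shrinking basis. Here $Y_0^*$ is not
separable, and Lemma \ref{L:shrink} takes the place of that hypothesis.

Let $K$ be the positive part of $B_{X^*}$. As $K$ is uniformly integrable,
$$\delta_N=2^{-N}+\sup_{g\in K}\int_\Omega(g-N)^+\longrightarrow0.$$
Let $\cL$ be the set of sequences $G=(G_j)$ of functions on $\Omega$ such that
$$0\le G_j\le1,\qquad\sum_{j=1}^\infty G_j\in K,\qquad
\sum_{j>N}\int_\Omega G_j\le\delta_N\quad\textrm{for all }N\in\N.$$
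Every $g\in K$ is the sum of a member of $\cL$, namely $G_j=\min(1,(g-j+1)^+)$.
The second condition says that $\sum_{j\le n}\int xG_j\le1$ for all $n$ and all
positive $x\in B_X$. Hence $\cL$ is compact in the product of the weak$^*$
topologies of $L_\infty$.

Let $\chi_N$ be the indicator function of the union of the levels $j>N$. We
define
$$\|F\|_0=\sup\Big\{\int_S|F|\,P_kG:G\in\cL,\ 1\le k\le\infty\Big\},$$
and we let $Y_0$ be the space of those $F$ with $\|F\|_0<\infty$ and
$\|\chi_NF\|_0\to0$. We always have $P_kG\le1$, and $\cL$ contains a small
positive multiple of the indicator function of any given level. Thus
$\|\cdot\|_0$ is equivalent to the $L_1$ norm on each level. It follows that
$Y_0$ is a function lattice satisfying (a) and (b). It satisfies (c) because
$P_kP_l=P_{\min(k,l)}$. Hence $Y_0$ is admissible.

For $G\in\cL$, $N\ge0$, and $1\le k\le\infty$, we claim that
\begin{equation}\label{E:tail}
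\|J^*P_k(\chi_NG)\|_{X^*}\le\Big\|\sum_{j>N}G_j\Big\|_{X^*}+\frac1{N+1}.
\end{equation}
The left hand side is $0$ if $k\le N$, and the case $k=\infty$ is clear. If
$N<k<\infty$, then \eqref{E:Pk} gives $J^*P_k(\chi_NG)=A_kh$, where
$h=\sum_{N<j\le k}G_j\le k$. Thus \eqref{E:tail} follows from \eqref{E:Ak}.

Taking $N=0$ in \eqref{E:tail}, and using that every $g\in K$ is the sum of a
member of $\cL$, we obtain
\begin{equation}\label{E:embed}
\|x\|_X\le\|Jx\|_0\le2\|x\|_X\qquad(x\in X).
\end{equation}
For $N\ge1$, the function $J^*P_k(\chi_NG)$ has integral at most $\delta_N$ and
norm at most $2$ in $X^*$. Hence, for every $L>0$,
$$\|\chi_NJx\|_0\le L\delta_N+2\|(|x|-L)^+\|_X.$$
As $X$ is order continuous, this shows that $Jx\in Y_0$. Now let
\begin{align*}
\cV&=\{P_kJx:x\in B_X,\ x\ge0,\ 1\le k\le\infty\},\\
W&=\{F:|F|\le V\textrm{ for some }V\textrm{ in the convex hull of }\cV\}.
\end{align*}
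The set $W$ is a bounded, convex, and solid subset of $Y_0$. It contains $JB_X$,
and $P_kW\subseteq W$ for all $k$.

\begin{lem}\label{L:shrink}
For every $\Phi\in Y_0^*$ we have
$$\lim_{m\to\infty}\ \sup_{F\in W}\Big|\int_SF\,(\Phi-P_m\Phi)\Big|=0.$$
\end{lem}

\begin{proof}
We may assume that $\Phi\ge0$ and $\|\Phi\|\le1$. Consider the compact space
$\Gamma=\cL\times(\N\cup\{\infty\})$, where $\N\cup\{\infty\}$ is the one point
compactification of $\N$. For $F\in Y_0$, define $\hat F(G,k)=\int_SF\,P_kG$. The
function $\hat F$ is continuous on $\Gamma$ when $F$ is in the range of some
$P_m$ with $m<\infty$. As $|\hat F|\le\|F\|_0$, it is continuous for all
$F\in Y_0$.

If $F\ge0$, then $\max\hat F=\|F\|_0\ge\int F\Phi$. Thus the convex cone
$\{\hat F-\int F\Phi:F\in Y_0,\ F\ge0\}$ in $C(\Gamma)$ contains no strictly
negative function. By the Hahn--Banach theorem, there is a probability measure
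$\sigma$ on $\Gamma$ such that
$$\int_SF\Phi\le\int_\Gamma\hat F\,d\sigma\qquad
\textrm{for all positive }F\in Y_0.$$
We apply this to $F=\chi_NP_lJx$, where $x\in B_X$ is positive and
$1\le l\le\infty$. In this case
$\hat F(G,k)=\int_\Omega x\,J^*P_{\min(k,l)}(\chi_NG)$. By \eqref{E:tail} and the
definition of $W$, we obtain
$$\sup_{F\in W}\int_S\chi_N|F|\,\Phi\le\rho_N:=
\int_\Gamma\Big\|\sum_{j>N}G_j\Big\|_{X^*}d\sigma(G,k)+\frac1{N+1}.$$
The integrand is lower semicontinuous and bounded by $1$. It tends to $0$
pointwise because $X^*$ is order continuous. Hence $\rho_N\to0$. Since
$P_m|F|\in W$ for $F\in W$, the same bound holds with $P_m\Phi$ in place of
$\Phi$. Thus the levels $j>N$ contribute at most $2\rho_N$ to the supremum in the
lemma, for every $m$.

Now fix $N$ and let $\psi_m=(1-\chi_N)|\Phi-P_m\Phi|$. The function $\Phi$ is
bounded on each level. So the $\psi_m$ are uniformly bounded, and
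$\|\psi_m\|_1\to0$ by martingale convergence. The functions $J^*P_l\psi_m$ are
then bounded uniformly in $l$ and $m$, and their integrals are at most
$\|\psi_m\|_1$. Using the order continuity of $X^*$ again, we conclude that
$$\sup_{F\in W}\int_S|F|\,\psi_m\le\sup_{1\le l\le\infty}\|J^*P_l\psi_m\|_{X^*}
\longrightarrow0\qquad(m\to\infty).$$
The limit superior in the lemma is therefore at most $2\rho_N$ for every $N$.
\end{proof}

\begin{lem}\label{L:compact}
If $X$ is reflexive, then $W$ is relatively weakly compact in $Y_0$.
\end{lem}

\begin{proof}
By Lemma \ref{L:shrink}, a sequence $(F_n)$ in $W$ converges weakly to $F\in Y_0$
as soon as $P_mF_n\to P_mF$ for every $m\in\N$. Consider first a sequence
$P_{k_n}Jx_n$ in $\cV$. After passing to a subsequence, $x_n\to x$ weakly in $X$
and $k_n\to k$ in $\N\cup\{\infty\}$. As $P_m$ has finite rank,
$P_mP_{k_n}Jx_n\to P_mP_kJx$ for each $m$. Hence $\cV$ is weakly compact. By
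Krein's theorem, its convex hull is relatively weakly compact.

Now let $F_n\in W$, with $|F_n|\le V_n$ and $V_n$ in the convex hull of $\cV$.
After passing to a subsequence, $V_n\to V$ weakly in $Y_0$, and $P_mF_n$
converges to some $R_m$ for every $m$. Then $P_mR_{m+1}=R_m$ and
$|R_m|\le P_mV$. So on level $j$ the sequence $(R_m)_{m\ge j}$ is a uniformly
integrable martingale. It follows that there is a function $F$ with $|F|\le V$
and $P_mF=R_m$ for all $m$. As $Y_0$ is an ideal, $F\in Y_0$, and $F_n\to F$
weakly. The lemma follows from the Eberlein--\v Smulian theorem.
\end{proof}

\begin{thm}\label{T:reflexive}
Let $X$ be an order continuous Banach lattice with separable dual. Then $X$ is
lattice isometric to a sublattice of an order continuous Banach lattice with a
positive shrinking Schauder basis. If $X$ is reflexive, then the larger lattice
may be chosen to be reflexive.
\end{thm}

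\begin{proof}
For $n\in\N$, let $\|\cdot\|_n$ be the gauge of $2^nW+2^{-n}B_{Y_0}$. This is an
equivalent norm on $Y_0$. Define
$$Y=\Big\{F\in Y_0:\|F\|_Y=\Big(\sum_{n=1}^\infty\|F\|_n^2\Big)^{1/2}<\infty\Big\}.$$
By \cite[Lemma 1]{DFJP}, $Y$ is a Banach space, $W\subseteq B_Y$, the inclusion
$Y\to Y_0$ is bounded, and $Y$ is reflexive if $W$ is relatively weakly compact.
Together with \eqref{E:embed}, this shows that $J$ is an isomorphic embedding of
$X$ into $Y$. By Lemma \ref{L:compact}, $Y$ is reflexive when $X$ is.

The sets $2^nW+2^{-n}B_{Y_0}$ are solid by the Riesz decomposition property, and
they are invariant under each $P_k$. Thus $Y$ is a function lattice on which the
$P_k$ are contractions. The diagonal map identifies $Y$ with a closed sublattice
of the $\ell_2$-sum of the lattices $(Y_0,\|\cdot\|_n)$, so $Y$ is order
continuous. As $Y$ is contained in $Y_0$ and contains the constant function $J1$,
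it satisfies (b). Hence $Y$ is admissible.

Every functional on $Y$ extends to this $\ell_2$-sum. So the restrictions of
members of $Y_0^*$ are dense in $Y^*$. Let $\Phi\in Y_0^*$. For every $n$ we have
$B_Y\subseteq2^{n+1}W+2^{1-n}B_{Y_0}$, and Lemma \ref{L:shrink} gives
$$\limsup_{m\to\infty}\|\Phi-P_m\Phi\|_{Y^*}\le2^{2-n}\|\Phi\|_{Y_0^*}.$$
Therefore $P_m^*\Phi\to\Phi$ in norm for all $\Phi\in Y^*$. Proposition
\ref{P:reduction}, with $r=2$, completes the proof.
\end{proof}

We finish with the dual statements. A positive operator $Q$ is {\em interval
preserving} if $Q[0,y]=[0,Qy]$ for all $y\ge0$.

\begin{cor}\label{C:dual}
Let $X$ be a separable reflexive Banach lattice.
\begin{enumerate}
\item $X$ is lattice isometric to a sublattice of a reflexive Banach lattice
which has both a positive basis and a basis with positive biorthogonal
functionals.
\item $X$ is the image of a reflexive Banach lattice with a positive basis under
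an interval preserving quotient map.
\end{enumerate}
Both statements remain true with ``superreflexive'' in place of ``reflexive''
throughout.
\end{cor}

\begin{proof}
The lattices in Theorems \ref{T:super} and \ref{T:reflexive} are renormings of
$Y\oplus_r\ell_r$, where $Y$ is reflexive and has a basis. Then $Y^*$ has a
basis, so $Y^*\oplus_{r'}\ell_{r'}$ has a positive basis by Theorem
\ref{T:positive}. Its biorthogonal functionals form the second basis required in
(1). For (2), apply this to $X^*$ and take the adjoint of the embedding. The
adjoint of a lattice homomorphism is interval preserving
\cite[Theorem 1.4.19]{MN}.
\end{proof}

\begin{rem}
None of these embeddings can be made complemented in general. A complemented
subspace of a space with a basis has the bounded approximation property, and the
uniformly convex lattice of \cite{Sz} does not.
\end{rem}

\section{Open problems}\label{S:open}

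Zippin's theorem on separable duals has no further hypothesis, whereas Theorem
\ref{T:reflexive} assumes that $X$ is order continuous. We used this to make the
unit ball of $X^*$ uniformly integrable.

\begin{problem}
Is every Banach lattice with separable dual lattice isomorphic to a sublattice of
a Banach lattice with a shrinking basis?
\end{problem}

In the other direction, we applied Lemma \ref{L:average} to $X^*$ or to a power
of $X^*$, and this required $X^*$ to be order continuous. Our method therefore
says nothing about lattices which contain $\ell_1$.

\begin{problem}
Is every separable order continuous Banach lattice a sublattice of an order
continuous Banach lattice with a basis? Can finite concavity be preserved?
\end{problem}

The same requirement is the reason for $p_0<p$ in Theorem \ref{T:super}. The
condition $q_0>q$ is what makes the series in \eqref{E:sum} converge.

\begin{problem}
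Does Theorem \ref{T:super} hold with $p_0=p$ and $q_0=q$?
\end{problem}

Finally, Theorem \ref{T:positive} shows that a lattice with a basis acquires a
positive basis once a copy of $\ell_2$ is added to it. This does not settle the
following question from \cite{FPT}.

\begin{problem}
Does every Banach lattice with a Schauder basis have a positive Schauder basis?
\end{problem}

\end{document}
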